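\documentclass[twocolumn,10pt,pra,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Precision Limit for Measuring Twin Photon Correlations\\ in
Single-Photon Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum correlation of a photon pair can be inferred from the
single-photon fringes of two identical sources while one photon stays
undetected. We find the least mean squared error of such a measurement
when the correlation is arbitrary, and show that two sources are far
from optimal. Let the undetected beam have $d$ modes and pass through a
chain of sources, with transmittance $T$ between neighbors. Relative to
coincidence detection, the efficiency of two sources is at most
$T/(d-1)$. That of $m\le d$ lossless sources is exactly $(m-1)/(d-1)$,
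so $d$ sources remove the penalty for not detecting the photon. With
loss and any number of sources, the optimal efficiency is
$[2T/(1-T)-2dT^d/(1-T^d)]/(d-1)$. This limit covers all passive optics
in the undetected beam, adaptive settings, and joint measurements on
the detected photons. It is approached with phase masks and photon
counting. The chain also reconstructs any two-photon density operator
of finite dimension, and for lossless chains of up to $d$ sources we
find the exact optimal error of photon-by-photon tomography.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The step from Young's two slits to Fraunhofer's grating turned
interference into a precise way of sorting light. Here we take the
corresponding step for the measurement of two-photon correlations by
induced coherence without induced emission \cite{ZWM}, and we prove
that the resulting precision is the best possible.
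\par
Lahiri, Hochrainer, Lapkiewicz, Lemos, and Zeilinger \cite{source}
showed that the fringes of two identical biphoton sources reveal the
momentum correlation of a pair when only one photon is detected. Their
inversion assumes that the conditional probability depends only on the
sum of the momenta. The method was demonstrated in Ref.~\cite{PNAS} and
was recently used, with a Gaussian model, to verify position-momentum
entanglement \cite{Kundu}. Related interferometers measure two-qubit
entanglement \cite{mixed} and the polarization state of an undetected
photon \cite{QST}. Rajeev and Lahiri \cite{RL} showed how to obtain any
two-qubit density matrix in this way, and asked whether this is
possible in higher dimensions. Precision bounds with undetected photons
are known for the parameters of a \emph{sample}: its absorption and
phase \cite{Houde,Panda} and its Jones matrix \cite{Zeja}. To our
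knowledge, none has been given for the correlation of the pair itself.
\par
A coincidence count tells us which of $d$ modes the partner photon
occupies. A count behind a two-beam interferometer adds only a choice
between two ports to what the detected photon's own mode tells us. We
therefore send the undetected beam through many sources. Arrangements
of three or more crystals have been used to study complementarity
\cite{Heuer} and to sharpen fringes for sensing \cite{Paterova}. We
show that such a chain measures an arbitrary joint momentum
distribution, and we determine its optimal error exactly. The main tool
is a sharp bound on the total information that a lossy chain can pass
from the undetected photon to the detected one.
\par
Section~\ref{sec:not} fixes the notation. Section~\ref{sec:chain}
derives the fringes of a chain. Section~\ref{sec:mom} contains the main
result on the momentum correlation, and Sec.~\ref{sec:state} extends it
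to the density operator. Section~\ref{sec:comp} compares the results
with earlier methods, and Sec.~\ref{sec:conc} concludes. The proofs are
completed in four appendices.

\section{Notations}\label{sec:not}
Photon $a$ is never detected, and photon $b$ is detected. They occupy
$d\ge2$ and $d_b\ge2$ transverse-momentum modes, labeled $k_a$ and
$k_b$, and we write $D=dd_b$. A pair has the density operator $\rho$.
Its momentum correlation is described by
\begin{equation}
P(k_a,k_b)=\bra{k_a,k_b}\rho\ket{k_a,k_b}.
\end{equation}
The identity is $I$, and $\|\cdot\|_1$, $\|\cdot\|_2$, and
$\|\cdot\|_\infty$ are the trace, Hilbert-Schmidt, and operator norms.
Inverses are taken on the support. Sums over continuous outcomes stand
for integrals.
\par
Suppose that $N$ independent pairs are emitted in total and an estimate
$\widehat P$ is formed. We measure the precision by the asymptotic
minimax error
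\begin{equation}\label{risk}
\mathcal E_P=\liminf_{N\to\infty}\,\inf\,\sup_\rho\,
N\,\Ex\sum_{k_a,k_b}(\widehat P-P)^2 .
\end{equation}
The infimum runs over the allowed measurement strategies and over all
estimators, biased or not. The number of pairs needed for a given small
error is proportional to $\mathcal E_P$. The relative frequencies of
ideal coincidence counts have error $(1-\sum P^2)/N$, so the benchmark
value is $1-1/D$.

\section{Single-photon Interference Using a Chain of Identical Biphoton
Sources}\label{sec:chain}
Consider $m\ge2$ identical, mutually coherent sources $Q_1,\dots,Q_m$.
As in Ref.~\cite{source}, they are pumped so weakly that at most one
pair is present, and each would emit the same state $\ket\psi$. This
state may fluctuate from pair to pair, or involve unresolved degrees of
freedom, provided it does so in the same way for all sources. Averaging
over these gives $\rho$.
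\par
The $a$ beam passes through the sources in order and is aligned with
the $a$ beam of each. The $b$ photon from $Q_j$ leaves along its own
path $\ket j$. The link from $Q_j$ to $Q_{j+1}$ has the amplitude
transmission matrix $tC_j$. Here $T=t^2\in(0,1]$ is the known
transmittance set by unavoidable loss. The matrix $C_j$, with
$\|C_j\|_\infty\le1$, describes any passive optics we choose to insert.
It may absorb light, mix modes, and use auxiliary modes that bypass
some sources.
\par
Let $V_j$ be the isometry that carries photon $a$ from $Q_j$ to all its
final modes, including the loss modes. The state of a pair is
\begin{equation}\label{state}
\ket\Psi=\sum_{j=1}^m\alpha_j\ket j\,(V_j\otimes I)\ket\psi ,
\qquad\sum_j|\alpha_j|^2=1,
\end{equation}
where the pumps fix the amplitudes $\alpha_j$. For $j<l$, an $a$ photon
from $Q_j$ overlaps with one from $Q_l$ only through the amplitude that
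reaches $Q_l$. Hence $V_l^\dag V_j$ is the block of
$t^{l-j}C_{l-1}\cdots C_j$ on the $d$ emitted modes. If $U_j$ denotes
the isometry of the same chain with $t=1$, then
\begin{equation}\label{overlap}
V_l^\dag V_j=t^{|j-l|}\,U_l^\dag U_j .
\end{equation}
Tracing out photon $a$ leaves the path and mode of photon $b$ in the
state $\sigma=(\Lambda\otimes\mathrm{id})(\rho)$, where
\begin{equation}\label{channel}
\bra j\Lambda(X)\ket l=\alpha_j\alpha_l^*\Tr(V_l^\dag V_jX).
\end{equation}
\par
Our limits will apply to every channel of this form. To reach them, we
need only equal amplitudes $\alpha_j=m^{-1/2}$ and the same phase mask
$C=\sum_{k_a}e^{i\phi_a(k_a)}\ket{k_a}\bra{k_a}$ in a Fourier plane of
every link. If the paths are projected on $\sum_je^{-ij\phi}\ket j$,
Eq.~(\ref{channel}) gives the counting rate
\begin{align}
\mathcal R(\phi,k_b)&\propto\sum_{k_a}P(k_a,k_b)\,
K_m[\phi-\phi_a(k_a)],\label{rate}\\
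K_m(\phi)&=\sum_{|l|<m}\Big(1-\frac{|l|}{m}\Big)t^{|l|}e^{il\phi}.
\label{kernel}
\end{align}
For $m=2$ and $t=1$ the kernel is $1+\cos\phi$, and we recover the
fringes of Ref.~\cite{source}. For larger $m$ it has the narrow maxima
of a grating, whose position is set by the momentum of the undetected
photon.
\par
A Fourier multiport records the phases $\phi=2\pi x/m$,
$x=0,\dots,m-1$, simultaneously. Given $k_a$, port $x$ fires with
probability $W(x|k_a)=K_m[2\pi x/m-\phi_a(k_a)]/m$. If a uniformly
random offset is added to these phases, the outcome $x=\phi$ is
continuous, with density $W=K_m[\phi-\phi_a(k_a)]/2\pi$. In either case
the precision will depend on the single number
\begin{equation}\label{chi}
\chi=\sum_x\frac{\sum_{k_a}W(x|k_a)^2}{\sum_{k_a}W(x|k_a)}-1 .
\end{equation}
We evaluate it in three cases.

\subsection{Two Sources}
Let $d$ be even. Put $\phi_a=0$ on half of the modes and $\phi_a=\pi$
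on the others. Then $W=(1\pm t)/2$, and
\begin{equation}\label{chi2}
\chi=T.
\end{equation}
For odd $d$, the most nearly equal division gives
$\chi=T(d^2-1)/(d^2-T)$.

\subsection{Lossless Chain}
Let $T=1$ and $m\le d$. Divide the modes into $m$ nonempty groups and
put $\phi_a=2\pi x/m$ on group $x$. The kernel vanishes at the other
port phases, so port $x$ fires exactly when $k_a$ is in group $x$. Each
port contributes unity to the sum in Eq.~(\ref{chi}), and
\begin{equation}\label{chim}
\chi=m-1.
\end{equation}
For $m=d$, the single-photon counts $(x,k_b)$ have the same
distribution as the coincidence counts $(k_a,k_b)$.

\subsection{Lossy Chain}
Let $T<1$. Number the modes $k_a=0,\dots,d-1$, put $\phi_a=2\pi k_a/d$,
and use the continuous readout. As $m\to\infty$, $\chi$ tends to (see
Appendix 1)
\begin{equation}\label{mu}
\mu_d(T)=\frac{2T}{1-T}-\frac{2d\,T^d}{1-T^d}.
\end{equation}
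We set $\mu_d(1)=d-1$, which is the limit of this expression as
$T\to1$.

\section{Determining the Momentum Correlation with the Least Error}
\label{sec:mom}
Any of these readouts determines an arbitrary $P$. We permute the
pixels of the mask at random for each pair, in the same way in all
links. Appendix 2 then gives an explicit unbiased estimator for which,
at every $N$,
\begin{equation}\label{achP}
N\,\Ex\sum(\widehat P-P)^2=
\frac1d\Big[1+\frac{(d-1)^2}{\chi}\Big]-\sum P^2 .
\end{equation}
The worst case is $\sum P^2=1/D$. Thus $\mathcal E_P\le e_P(\chi)$,
where
\begin{equation}\label{eP}
e_P(\chi)=\frac{(d-1)^2}{d\,\chi}+\frac{d_b-1}{D}.
\end{equation}
The second term is the error of the marginal distribution of photon
$b$, which is measured directly. The first term is the error in the
dependence on $k_a$. It is $1/\eta$ times its value for coincidence
detection, where
\begin{equation}
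\eta=\chi/(d-1).
\end{equation}
We call $\eta$ the efficiency.
\par
We now allow the most general strategy. Before each emission, the
amplitudes $\alpha_j$ and the matrices $C_j$ may be chosen at random or
in response to earlier outcomes. The $b$ photons may be stored and
measured jointly in any way.
\par
All such strategies obey the following sum rule. Let $X_1,\dots,X_n$ be
traceless Hermitian operators on photon $a$ with
$\Tr(X_iX_{i'})=d\,\delta_{ii'}$. Define
\begin{equation}\label{hdef}
\tau=\Lambda(I/d),\quad Z_i=\Lambda(X_i/d),\quad
h_i=\Tr(Z_i\tau^{-1}Z_i).
\end{equation}
The number $h_i$ bounds the Fisher information that the path of photon
$b$ carries about $X_i$. It would equal $1$ if photon $a$ itself were
available. We prove in Appendix 3 that \emph{every chain satisfies}
\begin{equation}\label{sumrule}
\sum_{i=1}^nh_i\le B_n\equiv\min\Big\{\mu_{n+1}(T),\;
\max_j\sum_{l\ne j}T^{|l-j|}\Big\},
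\end{equation}
where $j$ and $l$ run over the sources. Appendix 4 deduces that
\begin{equation}\label{lowP}
\mathcal E_P\ge e_P(B_{d-1}).
\end{equation}
The passage from a trace bound on Fisher information to an error bound
follows Gill and Massar \cite{GM} and Barnes, Han, and \"Ozg\"ur
\cite{BHO}. The latter obtain a comparable dimensional penalty for
classical samples compressed to a few bits. The new ingredient here is
Eq.~(\ref{sumrule}).
\par
The bound (\ref{lowP}) meets Eqs.~(\ref{chi2})--(\ref{mu}), which gives
our main result. \emph{The least error in measuring an arbitrary
momentum correlation without detecting photon $a$ is}
\begin{equation}\label{main}
\mathcal E_P=\begin{cases}
e_P(T), & m=2,\ d\text{ even},\\
e_P(\min\{m,d\}-1), & T=1,\\
e_P(\mu_d(T)), & m\text{ unrestricted}.
\end{cases}
\end{equation}
In the last line the infimum in Eq.~(\ref{risk}) includes the choice of
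$m$. In all three cases, adaptivity and joint measurements bring no
advantage. For all other $m$, $d$, and $T$, Appendix 1 gives a readout
with $\chi\ge B_{d-1}/4$, so Eq.~(\ref{lowP}) is always tight within a
factor of four.
\par
Strong correlations reduce the cost. Suppose that, for each $k_b$, the
momentum $k_a$ is known to lie in a given window of $s\ge2$ consecutive
modes. Then Eq.~(\ref{main}) holds with $d$ replaced by $s$ and $D$ by
$sd_b$. Indeed, a mask of period $s$ measures $k_a$ modulo $s$, and
this residue together with $k_b$ determines $k_a$. The matching lower
bound is in Appendix 4. The number of sources required is therefore set
by the conditional width of the correlation, however wide the beam is.
\par
The penalty for using few sources also persists for the pure states
considered in Ref.~\cite{source}. Suppose the state is known to be
pure, even with known phases, and the $b$ photons are measured one at a
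time. Then (Appendix 4)
\begin{equation}\label{pure}
\mathcal E_P^{\rm pure}\ge\frac{(D-1)^2}{D\,(md_b-1)} .
\end{equation}
For $m\le d$ this is at least $d/m$ times the coincidence value.

\section{Determining the Two-photon State}\label{sec:state}
To measure $\rho$, we replace the mask $C$ in every link by
$\Omega C\Omega^\dag$, where $\Omega$ is a Haar-random unitary drawn
for each pair. We detect the mode of photon $b$ in an independent
Haar-random basis. Appendix 2 gives an unbiased estimator with
$\sup_\rho N\,\Ex\|\widehat\rho-\rho\|_2^2=e_\rho(\chi)$, where
\begin{equation}\label{erho}
e_\rho(\chi)=\Big[1+\frac{(d^2-1)^2}{\chi}\Big]
\frac{d_b^2+d_b-1}{d}-\frac1D .
\end{equation}
Hence \emph{every two-photon state of finite dimension, pure or mixed,
can be reconstructed without detecting photon $a$}. Two sources and any
$T>0$ suffice. For identical sources, this answers the question of
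Ref.~\cite{RL}.
\par
Define $\mathcal E_\rho$ as in Eq.~(\ref{risk}), with the error
$\|\widehat\rho-\rho\|_2^2$, over all adaptive strategies that measure
the $b$ photons one at a time. Each measurement may act jointly on the
path and the mode. Appendix 4 shows that
\begin{equation}\label{lowrho}
\mathcal E_\rho\ge e_\rho(B_{d^2-1}).
\end{equation}
Consequently,
\begin{equation}\label{main2}
\mathcal E_\rho=\begin{cases}
e_\rho(T), & m=2,\ d\text{ even},\\
e_\rho(m-1), & T=1,\ m\le d.
\end{cases}
\end{equation}
For $m=d$ and $T=1$ this equals $(d^2+d-1)(d_b^2+d_b-1)-1/D$, the error
of coincidence tomography with random local bases (cf.\
\cite{Scott,ZE}). For $T<1$ and unrestricted $m$, the optimum lies
between $e_\rho(\mu_{d^2})$ and $e_\rho(\mu_d)$. The ratio of these
bounds tends to $1$ as $d\to\infty$ at fixed $T$.
\par
A longer lossless chain can hand the state itself to photon $b$. Take
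$m=d^2$ and $\alpha_j=1/d$, and let the $U_j$ be the discrete
displacement (Weyl) operators, so that $C_j=U_{j+1}^\dag U_j$. Regard
the path as two $d$-level systems $a'$ and $c$ through
$\ket j=(U_j^\dag\otimes I)\ket\Phi_{a'c}$, with $\ket\Phi$ maximally
entangled. Since $d^{-1}\sum_jU_j^\dag\otimes U_j$ swaps $a'$ and $a$,
Eq.~(\ref{state}) becomes $\ket\psi_{a'b}\ket\Phi_{ac}$. Fewer sources
cannot achieve such a transfer. If $\Lambda$ can be undone by a
channel, monotonicity of $h_i$ \cite{Petz} gives $h_i\ge1$ for all
$d^2-1$ directions, and Eq.~(\ref{sumrule}) forces $m\ge d^2$. This is
an interferometric form of known facts about the quantum one-time pad
\cite{AMTW,BP}.

\section{Comparison with Earlier Results}\label{sec:comp}
References~\cite{source,PNAS,Kundu} determine the correlation within a
translation-invariant or Gaussian model. The linear dependence of
two-source fringes on a general $P$ and a general mask is known from
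the theory of imaging with undetected photons \cite{resolution}.
Equations~(\ref{achP}) and (\ref{main}) add a model-free estimator and
its exact optimal cost. They also show that no choice of masks,
propagation distances, or data processing can raise the efficiency of
the interferometer of Ref.~\cite{source} above $T/(d-1)$. A chain
exceeds this value by the factor $\mu_d(T)/T$, which is $d-1$ without
loss and tends to $2/(1-T)$ for large $d$. Table~\ref{tab} evaluates
the formulas for $d=20$.
\begin{table}[t]
\caption{The penalty $1/\eta$ relative to ideal coincidence detection
for $d=20$, evaluated from Eq.~(\ref{main}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Transmittance $T$ & 1 & 0.99 & 0.9 & 0.5\\ \hline
Best two-source scheme & 19 & 19.2 & 21.1 & 38\\
Best chain & 1 & 1.04 & 1.52 & 9.5
\end{tabular}
\end{ruledtabular}
\end{table}
\par
The experiment of Ref.~\cite{Kundu} aligns the $b$ beams as well as the
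$a$ beams. The emission rate then depends on the settings, and
Eq.~(\ref{main}) does not apply. A bound like Eq.~(\ref{pure}) still
does. Let $N$ be the summed mean number of pairs that the sources would
emit individually, and let the counts be Poissonian. Then
Eq.~(\ref{pure}) holds with $md_b$ in place of $md_b-1$ (Appendix 4).
Two sources therefore incur a penalty of order $d$ in that geometry
too.

\section{Summary and Conclusion}\label{sec:conc}
We have found how precisely an arbitrary momentum correlation can be
measured by induced coherence. With two sources, the number of pairs
required exceeds that of coincidence detection by a factor of order
$d/T$. A lossless chain of $d$ sources removes this factor, and no
shorter chain does. With loss, the optimal efficiency is
$\mu_d(T)/(d-1)$. The same arrangement determines the complete density
operator. Since the mode labels play no special role, the results also
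apply to position, orbital angular momentum, and frequency modes.
\par
The analysis assumes identical sources at low gain and ideal detection
of photon $b$, and the lower bounds are asymptotic in $N$. For lossy
chains of fixed length $m\ge3$, we have in general fixed $\mathcal E_P$
only within a factor of four. The exact constant there, and that of
$\mathcal E_\rho$ outside Eq.~(\ref{main2}), remain open.

\section*{Appendix 1}
We evaluate $\chi$ for $\phi_a=2\pi k_a/d$ and the continuous readout.
A bar denotes the average of a function over its $d$ translates by
$2\pi k_a/d$. This average keeps only the harmonics that are multiples
of $d$. Equation~(\ref{chi}) reads
\begin{equation}\label{chiint}
1+\chi=\int_0^{2\pi}\frac{d\phi}{2\pi}\;
\overline{K_m^2}\,\big/\,\overline{K_m}.
\end{equation}
For $t<1$, $K_m$ converges uniformly to the strictly positive Poisson
kernel $K=\sum_lt^{|l|}e^{il\phi}$. We may therefore take the limit
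under the integral. The $l$th Fourier coefficient of $K^2$ is
\begin{equation*}
\sum_rt^{|r|+|l-r|}=t^{|l|}\Big(\frac{1+T}{1-T}+|l|\Big).
\end{equation*}
Hence $\overline{K^2}=[(1+T)/(1-T)+t\partial_t]\overline K$, and
\begin{equation}
\lim_{m\to\infty}\chi=\frac{2T}{1-T}
+t\partial_t\int_0^{2\pi}\frac{d\phi}{2\pi}\ln\overline K .
\end{equation}
Now $\overline K=(1-t^{2d})/|1-t^de^{id\phi}|^2$, and the logarithm of
the denominator has zero mean. The integral equals $\ln(1-t^{2d})$,
which gives Eq.~(\ref{mu}).
\par
For finite $m$ and any $T$, pump only the first $m'=\min\{m,d\}$
sources. Then $\overline{K_{m'}}=1$, and Parseval's identity gives
\begin{equation}
\chi=2\sum_{l=1}^{m'-1}\Big(1-\frac l{m'}\Big)^2T^l
\ge\frac12\sum_{l=1}^{m'-1}T^l .
\end{equation}
The last step is Chebyshev's sum inequality: both factors are
nonincreasing in $l$, and the first has mean $(2m'-1)/(6m')\ge1/4$. On
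the other hand, $B_{d-1}\le2\sum_{l=1}^{m'-1}T^l$. For $m\le d$ this
follows from the second entry in Eq.~(\ref{sumrule}), and for $m>d$
from Eq.~(\ref{pair}) below. Thus $\chi\ge B_{d-1}/4$.

\section*{Appendix 2}
We derive Eqs.~(\ref{achP}) and (\ref{erho}) by the linear inversion
used for tight informationally complete measurements \cite{Scott}.
\par
To estimate $P$, let $\Omega$ be a uniformly random permutation matrix
and $\mathcal S$ the space of real traceless diagonal matrices, of
dimension $n=d-1$. To estimate $\rho$, let $\Omega$ be Haar random and
$\mathcal S$ the space of all traceless Hermitian matrices, of
dimension $n=d^2-1$. In each case the group acts on $\mathcal S$ by
conjugation, irreducibly and without fixed vectors.
\par
With the mask $\Omega C\Omega^\dag$, outcome $x$ corresponds to the
measurement operator $M_x=\sum_kW(x|k)\,\Omega\ket k\bra k\Omega^\dag$
on photon $a$. The operators $q_x=M_x/\Tr M_x-I/d$ lie in $\mathcal S$
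and satisfy
\begin{equation}\label{qx}
\sum_x(\Tr M_x)\,q_x=0,\qquad\sum_x(\Tr M_x)\Tr q_x^2=\chi .
\end{equation}
By the first identity,
\begin{equation*}
\Ex_\Omega\sum_x\Tr(M_xX)\,q_x
=\Ex_\Omega\sum_x(\Tr M_x)\Tr(q_xX)\,q_x .
\end{equation*}
As a map of $X$, this is symmetric, vanishes on $\mathcal S^\perp$,
commutes with the group, and has trace $\chi$. By Schur's lemma it is
$\chi/n$ times the projector on $\mathcal S$. Therefore
\begin{equation}
G_x=I/d+(n/\chi)\,q_x
\end{equation}
is unbiased: $\Ex_\Omega\sum_x\Tr(M_xX)G_x$ is the diagonal part of $X$
in the first case and $X$ itself in the second.
\par
The operator $\Ex_\Omega\sum_xM_x\Tr G_x^2$ is invariant and lies in
$\mathbb RI+\mathcal S$, so it is a multiple of $I$. Taking its trace
with Eq.~(\ref{qx}) shows that the multiple is $(1+n^2/\chi)/d$.
\par
For $P$, we assign to each count the diagonal matrix
$G_x\otimes\ket{k_b}\bra{k_b}$. Its mean has the entries $P$, and its
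mean squared norm is $(1+n^2/\chi)/d$. The average of $N$ independent
copies obeys Eq.~(\ref{achP}).
\par
For $\rho$, we assign $G_x\otimes[(d_b+1)\ket y\bra y-I]$, where
$\ket y$ is the mode in which photon $b$ was found. The second factor
is the same construction with $d\to d_b$ and $\chi=d_b-1$, and its
squared norm is $d_b^2+d_b-1$. The two random bases are independent, so
the product is unbiased by linearity. Its variance is
$(1+n^2/\chi)(d_b^2+d_b-1)/d-\Tr\rho^2$, whose maximum is
Eq.~(\ref{erho}).

\section*{Appendix 3}
We prove the sum rule (\ref{sumrule}). In this appendix, operators
defined on the $d$ modes of photon $a$ are treated as vectors, with
$\langle E,E'\rangle=\Tr(E^\dag E')/d$ and the associated norm
$\|\cdot\|$. Equation~(\ref{channel}) gives
\begin{equation*}
\tau_{jl}=\langle\alpha_lV_l,\alpha_jV_j\rangle,\qquad
(Z_i)_{jl}=\langle\alpha_lV_l,\alpha_jV_jX_i\rangle .
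\end{equation*}
Thus $\tau$ is the transposed Gram matrix of the vectors $\alpha_lV_l$,
and $(Z_i\tau^{-1}Z_i)_{jj}$ is the squared norm of the projection of
$\alpha_jV_jX_i$ on their span. If $\Pi$ projects on the span of all
the $V_l$, then
\begin{equation}\label{Lj}
\sum_ih_i\le\sum_j|\alpha_j|^2L_j,\qquad
L_j=\sum_{i=1}^n\|\Pi(V_jX_i)\|^2 .
\end{equation}
It suffices to show that $L_j\le B_n$ for each fixed $j$.
\par
The vectors $V_j,V_jX_1,\dots,V_jX_n$ are orthonormal, $\Pi$ fixes
$V_j$, and $\Pi$ has rank at most $m$. Hence $L_j\le\min\{n,m-1\}$,
which settles the case $T=1$. From now on let $T<1$.
\par
We first separate the sources on the two sides of $Q_j$. Write any
vector in the range of $\Pi$ as $y=\sum_lc_lt^{-|l-j|}V_l$. By
Eq.~(\ref{overlap}), the coefficient of
$c_l^*c_{l'}\langle U_l,U_{l'}\rangle$ in $\|y\|^2$ is
$T^{-\min\{r,r'\}}$ if $l$ and $l'$ lie on the same side of $j$, at
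distances $r$ and $r'$. Otherwise it is $1$. With
$\lambda_p=T^{-p}-T^{-(p-1)}>0$, it follows that
\begin{align}
\|y\|^2&=\Big\|\sum_lc_lU_l\Big\|^2+R_++R_-,\label{split}\\
R_\pm&=\sum_{p\ge1}\lambda_p
\Big\|\sum_{r\ge p}c_{j\pm r}U_{j\pm r}\Big\|^2 .\nonumber
\end{align}
Let $\beta_l\in\mathbb C^n$ have the components
$\langle U_jX_i,U_l\rangle$, so that $\beta_j=0$. By
Eq.~(\ref{overlap}), the vector $z$ with components
$\langle V_jX_i,y\rangle$ is
\begin{equation*}
z=z_++z_-,\qquad z_\pm=\sum_{r\ge1}c_{j\pm r}\beta_{j\pm r}.
\end{equation*}
The $U_jX_i$ are orthonormal, so Bessel's inequality gives
\begin{align}
\|y\|^2&\ge|z|^2+R_++R_-,\label{bes1}\\
R_\pm&\ge\sum_{p\ge1}\lambda_p
\Big|\sum_{r\ge p}c_{j\pm r}\beta_{j\pm r}\Big|^2 .\label{bes2}
\end{align}
\par
Next we use the fact that each source adds at most one new direction.
Put $n_+=\min\{n,m-j\}$ and $n_-=\min\{n,j-1\}$. For each sign, choose
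an orthonormal basis $g^\pm_1,\dots,g^\pm_n$ of $\mathbb C^n$ such that
$\beta_{j\pm r}$ lies in the span of $g^\pm_1,\dots,g^\pm_r$ for every
$r\le n_\pm$. Then $z_\pm$ lies in the span of the first $n_\pm$ basis
vectors. The $p$th inner sum in Eq.~(\ref{bes2}) has the same
components as $z_\pm$ along all $g_r^\pm$ with $r\ge p$. Since
$\sum_{p\le r}\lambda_p=T^{-r}-1$, we obtain
\begin{equation}\label{Rbound}
R_\pm\ge\sum_{r\le n_\pm}
\frac{|\langle g_r^\pm,z_\pm\rangle|^2}{a_r},\qquad
a_r=\frac{T^r}{1-T^r}.
\end{equation}
\par
Define $A_\pm=\sum_{r\le n_\pm}a_r\ket{g_r^\pm}\bra{g_r^\pm}$, and let
$w$ be a unit eigenvector of $A_++A_-$ with eigenvalue $\xi$. Two
applications of the Cauchy-Schwarz inequality, with
Eqs.~(\ref{Rbound}) and (\ref{bes1}), give
\begin{align*}
|\langle w,z\rangle|^2&\le
\Big(\sum_\pm\sqrt{\langle w,A_\pm w\rangle R_\pm}\Big)^2
\le\xi\,(R_++R_-)\\
&\le\xi\,\big(\|y\|^2-|\langle w,z\rangle|^2\big).
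\end{align*}
Thus $|\langle w,z\rangle|^2\le f(\xi)\|y\|^2$, where
$f(\xi)=\xi/(1+\xi)$. Since
$\langle w,z\rangle=\langle\sum_iw_iV_jX_i,y\rangle$ and $y$ is
arbitrary in the range of $\Pi$, we have
$\|\Pi(\sum_iw_iV_jX_i)\|^2\le f(\xi)$. Summing over an orthonormal
eigenbasis yields
\begin{equation}
L_j\le\Tr f(A_++A_-).
\end{equation}
\par
Finally we apply Lidskii's theorem (\cite{Bhatia}, Sec.~III.4): for
Hermitian $A_\pm$, the spectrum of $A_++A_-$ majorizes the sum of the
decreasingly ordered spectrum of $A_+$ and the increasingly ordered
spectrum of $A_-$. Let $a_r^\pm=a_r$ for $r\le n_\pm$, and $a_r^\pm=0$
otherwise. Because $f$ is concave,
\begin{equation}\label{lid}
L_j\le\sum_{r=1}^nf(a_r^++a_{n+1-r}^-).
\end{equation}
The function $f$ is subadditive and $f(a_r)=T^r$, so
$L_j\le\sum_{l\ne j}T^{|l-j|}$. It is also increasing, so we may
replace $a_r^\pm$ by $a_r$ in Eq.~(\ref{lid}). Direct calculation gives
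\begin{align}\label{pair}
f(a_r+a_{n+1-r})&=\frac{T^r+T^{n+1-r}-2T^{n+1}}{1-T^{n+1}}\nonumber\\
&\le T^r+T^{n+1-r}.
\end{align}
The fractions sum over $r=1,\dots,n$ to $\mu_{n+1}(T)$. This proves
Eq.~(\ref{sumrule}).

\section*{Appendix 4}
We derive the lower bounds (\ref{lowP}), (\ref{lowrho}), and
(\ref{pure}). Each uses a family of states with real parameters
$\theta$ in a small cube, on which the squared error is at least
$|\widehat\theta-\theta|^2/D$.
\par
Give the parameters independent smooth priors that vanish on the
boundary, each with finite Fisher information $J$. The van Trees
inequality \cite{GL} states that any estimator of one parameter has an
average squared error of at least $1/(\overline F+J)$. Here
$\overline F$ is the prior mean of the Fisher information of the data
about that parameter. Suppose a group of $g$ parameters has total
information at most $N\kappa/(1-\delta)$ throughout the cube. By the
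Cauchy-Schwarz inequality, their errors sum to at least
$g^2/[N\kappa/(1-\delta)+gJ]$. We let $N\to\infty$ and then
$\delta\to0$. Disjoint groups then give
\begin{equation}\label{groups}
\mathcal E\ge\frac1D\sum_{\rm groups}\frac{g^2}{\kappa}.
\end{equation}
\par
For the first two bounds we take
\begin{equation}
\rho_\theta=\frac1D\Big(I+\sum_{(i,\nu)\ne(0,0)}
\theta_{i\nu}\,X_i\otimes Y_\nu\Big).
\end{equation}
Here $X_0=I$, the $X_i$ with $i\ge1$ are as in Eq.~(\ref{hdef}), and
the $Y_\nu$ are Hermitian with $Y_0=I$ and
$\Tr(Y_\nu Y_{\nu'})=d_b\delta_{\nu\nu'}$. Note that $Z_0=\tau$ and
$h_0=1$. Choose the cube so that
$\|D\rho_\theta-I\|_\infty\le\delta$. By complete positivity,
$\sigma_\theta$ lies between $(1\mp\delta)\,\tau\otimes I/d_b$ for
every setting of the chain. Also
$\partial_{i\nu}\sigma_\theta=Z_i\otimes Y_\nu/d_b$. The quantum Fisher
information, defined by the symmetric logarithmic derivative, is at
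most $\Tr(\partial\sigma\,\sigma^{-1}\partial\sigma)$ \cite{Petz}. For
one photon it therefore obeys
\begin{equation}\label{qfi}
F^Q_{i\nu}\le h_i/(1-\delta).
\end{equation}
\par
\emph{Momentum correlation.} Regard the classical record and the stored
photons as one state. Appending a photon whose setting depends on the
record raises $F^Q$ by the record average of that photon's $F^Q$.
Processing cannot raise $F^Q$, and $F^Q$ bounds the information of any
measurement \cite{BC,Petz}. Bounds that hold for every setting
therefore add over the $N$ photons.
\par
Let the $X_i$ and $Y_\nu$ span the diagonal matrices. By
Eqs.~(\ref{qfi}) and (\ref{sumrule}), the $d_b(d-1)$ parameters with
$i\ge1$ have $\kappa=d_bB_{d-1}$. The $d_b-1$ parameters with $i=0$
have $\kappa=d_b-1$. Equation~(\ref{groups}) becomes Eq.~(\ref{lowP}).
\par
For $i\ge1$ we could equally use the basis
$Y_\nu=\sqrt{d_b}\,\ket\nu\bra\nu$. Then $\sigma_\theta$ is block
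diagonal in $k_b$, and each of these parameters affects one block. The
sum rule can be applied in each block to the $V_j$ restricted to a
window of $s$ modes. This proves the bound with $s$ in place of $d$.
\par
\emph{Density operator.} Now let the $X_i$ and $Y_\nu$ span all
Hermitian matrices. For photon-by-photon measurements, the classical
Fisher information $F$ adds by the chain rule. Refining a measurement
cannot reduce $F$, so we may assume rank-one elements
$\ket{v_x}\bra{v_x}$. View $v_x$ as an $m\times d_b$ matrix.
Completeness gives $\sum_xv_xv_x^\dag=d_bI$. With $H=v_x^\dag Z_iv_x$,
the outcome probabilities satisfy
\begin{equation*}
p_x\ge\frac{1-\delta}{d_b}\Tr(v_x^\dag\tau v_x),\qquad
\partial_{i\nu}p_x=\frac{\Tr(HY_\nu^{\mathsf T})}{d_b}.
\end{equation*}
The traceless part of a rank-one projector has Hilbert-Schmidt norm
$(1-1/d_b)^{1/2}$. The triangle inequality applied to the spectral
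decomposition of $H$, and H\"older's inequality, give
\begin{gather*}
\sum_{\nu\ge1}[\Tr(HY_\nu^{\mathsf T})]^2\le(d_b-1)\|H\|_1^2,\\
\|H\|_1^2\le\Tr(v_x^\dag\tau v_x)\,\Tr(v_x^\dag Z_i\tau^{-1}Z_iv_x).
\end{gather*}
Summing $(\partial_{i\nu}p_x)^2/p_x$ over $x$, we find for every
$i\ge0$
\begin{equation}
\sum_{\nu\ge1}F_{i\nu}\le(d_b-1)\,h_i/(1-\delta).
\end{equation}
For $\nu=0$ we use Eq.~(\ref{qfi}). With $n=d^2-1$ and $n_b=d_b^2-1$,
there are three groups:
\begin{align*}
i\ge1,\ \nu=0:&\quad g=n, &&\kappa=B_n;\\
i=0,\ \nu\ge1:&\quad g=n_b, &&\kappa=d_b-1;\\
i\ge1,\ \nu\ge1:&\quad g=nn_b, &&\kappa=(d_b-1)B_n.
\end{align*}
Equation~(\ref{groups}) gives
\begin{equation*}
D\,\mathcal E_\rho\ge\Big(1+\frac{n^2}{B_n}\Big)
\Big(1+\frac{n_b^2}{d_b-1}\Big)-1 .
\end{equation*}
The second factor equals $d_b(d_b^2+d_b-1)$, which proves
Eq.~(\ref{lowrho}).
\par
\emph{Pure states.} Write $k=(k_a,k_b)$ and
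$\ket\psi=\sum_k\sqrt{P(k)}\,e^{i\gamma_k}\ket k$, with fixed phases.
Let $DP(k)=1+\sum_{i=1}^{D-1}\theta_iu_i(k)\ge1-\delta$, where the real
functions $u_i$ sum to zero and
$\sum_ku_i(k)u_{i'}(k)=D\delta_{ii'}$.
\par
Let $\ket{v_{xj}}$ be the component of $\ket{v_x}$ on path $j$. Then
$p_x=\bra\psi O_x^\dag O_x\ket\psi$, where
$O_x=\sum_j\alpha_jV_j\otimes\bra{v_{xj}}$. The triangle and
Cauchy-Schwarz inequalities give
\begin{equation}\label{Ox}
\sum_x\|O_x\|_\infty^2\le
m\sum_{j}|\alpha_j|^2\sum_x\langle v_{xj}|v_{xj}\rangle\le md_b .
\end{equation}
Put $\ket{r_x}=(O_x^\dag O_x-p_x)\ket\psi$. Since
$\langle\partial_i\psi|\psi\rangle=0$, we have
$\partial_ip_x=2\,\mathrm{Re}\langle\partial_i\psi|r_x\rangle$.
Bessel's inequality yields
\begin{equation*}
\sum_i(\partial_ip_x)^2\le\sum_k\frac{|\langle k|r_x\rangle|^2}{DP(k)}
\le\frac{p_x(\|O_x\|_\infty^2-p_x)}{1-\delta}.
\end{equation*}
Dividing by $p_x$ and summing gives one group with $g=D-1$ and
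$\kappa=md_b-1$. This proves Eq.~(\ref{pure}).
\par
If the $b$ beams are also aligned, $\ket{v_{xj}}$ is the detector mode
$x$ propagated back to $Q_j$, and Eq.~(\ref{Ox}) still holds. Poisson
counts with means $Np_x$ carry the information
$N\sum_x(\partial_ip_x)^2/p_x$. Dropping the term $-p_x$ in the last
bracket gives $\kappa=md_b$, as stated in Sec.~\ref{sec:comp}.

\end{document}
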